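\documentclass[letterpaper]{amsart}
\usepackage{amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\credit}[1]{\smallskip\noindent{\textbf{#1.\ }}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\tr}{tr}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Recognizing Subquivers in Acyclic Cluster Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A skew-symmetric cluster algebra is governed by a \emph{quiver}, a finite directed graph in which multiple arrows are allowed but loops and oriented 2-cycles are not. The \emph{mutation} $\mu_k$ at a vertex $k$ acts in three steps:
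\begin{itemize}
\item an arrow $i\to j$ is added for each path $i\to k\to j$;
\item the arrows at $k$ are reversed;
\item oriented 2-cycles are cancelled.
\end{itemize}
We write $Q\sim Q'$ if $Q$ can be mutated to a quiver isomorphic to $Q'$. A quiver $R$ \emph{embeds} into $Q$, written $R\preceq Q$, if $R$ is a full subquiver of some $Q'\sim Q$.

Fomin and Zelevinsky \cite{FZ} proved that the cluster algebra of $Q$ has infinite type precisely when, for some $k\ge2$, the quiver $K_k$ with two vertices and $k$ parallel arrows embeds into $Q$. Seven \cite{Se} showed how to see this on $Q$ itself: $Q$ must contain a member of an explicit list, which consists of finitely many series and finitely many exceptional diagrams. A different test was given in \cite{BGZ}, and Lawson \cite{La} found the corresponding list for infinite mutation type. These results rest on the classification of finite mutation classes. The question behind them is more general.

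\begin{problem}\label{pr:pb}
\emph{Recognition Problem for subquivers.} Given $R$ and $Q$, determine whether $R\preceq Q$ without searching through the mutation class of $Q$.
\end{problem}

Fomin, Williams and Zelevinsky \cite[Remark~4.1.13]{FWZ} describe this problem as very hard unless the class of $Q$ is finite, and point out that no algorithm is known even for $R=K_k$. See also \cite[Remark~2.8]{FIL}, the NP-hardness results of \cite{So} for quivers with frozen vertices, and the study of the order $\preceq$ in \cite{EJ}. For trees, \cite[Problem~4.1.12]{FWZ} asks whether embedding is the same as contraction of edges.

We solve Problem~\ref{pr:pb} for acyclic quivers, of any rank and with any multiplicities. Our first result is a theorem of Kuratowski type. For \emph{every} quiver $R$ there is a finite list such that $R$ embeds into an acyclic quiver $Q$ if and only if $Q$ has a full subquiver which is a subdivision of a member of the list (Theorem~\ref{th:list}). So the pattern of finitely many series found by Seven is not special to finite type. Our second result is an algorithm which decides $R\preceq Q$ for acyclic $R$ and $Q$ (Theorem~\ref{th:alg}). In particular, one can decide whether a given number of arrows ever occurs between two vertices in an acyclic mutation class. The question on trees has a negative answer as stated, and the finite list is what replaces the single tree (Remark~\ref{rem:trees}).

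The order $\preceq$ has infinite antichains, such as $K_1,K_2,\dots$, so the finiteness is not a formal property of the order. It comes from a monotonicity. Call $Q$ a minimal host of $R$ if $R$ embeds into $Q$ but into no proper full subquiver of $Q$. We show that a minimal host can be reduced to $R$, one vertex at a time, by passing to perpendicular categories of \emph{regular} representations. In wild type, no trace of a power of the Coxeter transformation decreases in such a step. Finally, the first two traces bound the branching of the underlying graph.

The tools come from the representation theory of hereditary algebras. Our reduction step is a form of Schofield's induction \cite{R3}. Lemma~\ref{lem:ratio} is a known formula of perpendicular calculus \cite{LP}, and Lemma~\ref{lem:vanish} is due to Kerner \cite{Ke}. That perpendicular categories of regular representations are ``wilder'' is a familiar theme there. The earlier work closest to Theorem~\ref{th:alg} consists of the finiteness theorems for Auslander--Reiten orbits of regular representations in \cite{HHKU,KT}, which concern a single step. Section~\ref{sec:alg} proves an effective statement of that kind.

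Three limitations should be stated. We treat the skew-symmetric case only. We assume that the classes are given by acyclic representatives, and do not address how to recognize that one exists (see \cite{AHJL} for rank four). Lastly, we bound the shape of the quivers in the list explicitly, but not the lengths of their chains, so our proof does not compute the list. The algorithm does not use it.

Section~\ref{sec:def} collects definitions and the results we quote. Section~\ref{sec:main} states the theorems, together with three propositions on which they depend. The propositions are proved in Sections~\ref{sec:descent}--\ref{sec:shape} and the theorems in Sections~\ref{sec:list} and~\ref{sec:alg}.

\section{Basic Definitions}\label{sec:def}

We write $|Q|$ for the number of vertices of $Q$, and $Q\setminus i$ for the result of deleting the vertex $i$. Mutation commutes with restriction to a full subquiver. Hence $\preceq$ is transitive and depends only on the two mutation classes.

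\begin{definition}
A \emph{host} of $R$ is an acyclic quiver $Q$ with $R\preceq Q$. It is \emph{minimal} if no $Q\setminus i$ is a host of $R$.
\end{definition}

A quiver which has a host is mutation equivalent to an acyclic quiver \cite{BMR,Wa}. Mutations act on each connected component separately, which gives the following:
\begin{equation}\label{eq:comp}
\parbox{0.85\textwidth}{$R\preceq Q^1\sqcup\dots\sqcup Q^s$ if and only if the components of $R$ can be distributed into quivers $R^1,\dots,R^s$, possibly empty, with $R^j\preceq Q^j$. If the host is minimal, then each $R^j$ is non-empty and $Q^j$ is a minimal host of $R^j$.}
\end{equation}

\begin{definition}
A \emph{subdivision} of a quiver $H$ is obtained by replacing each arrow $i\to j$ with a chain of one or more arrows joining $i$ to $j$ through new vertices. The chain may have any orientation in which at least one arrow points in the direction from $i$ to $j$. Parallel arrows are replaced independently.
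\end{definition}

\begin{definition}
Let $d_v$ be the number of arrows at the vertex $v$. The \emph{branching number} of $Q$ is $\beta(Q)=\sum_v(d_v-1)(d_v-2)$.
\end{definition}

Let $Q$ be acyclic with $n$ vertices, and let $A_{ij}$ be the number of arrows $i\to j$. Put $E=I-A$. The \emph{Euler form} and the \emph{Coxeter transformation} are
\[
\langle x,y\rangle=x^TEy,\qquad \Phi=-E^{-1}E^T .
\]
They satisfy $\langle x,y\rangle=-\langle y,\Phi x\rangle=\langle\Phi x,\Phi y\rangle$.

\begin{definition}
The \emph{Coxeter traces} of $Q$ are $c_k(Q)=\tr\Phi^k$ for $k\geq1$. The \emph{Coxeter polynomial} is $\chi_Q(t)=\det(E+tE^T)=\det(I-t\Phi)$. Thus
\begin{equation}\label{eq:log}
-\log\chi_Q(t)=\sum_{k\ge1}c_k(Q)\,t^k/k .
\end{equation}
\end{definition}

Two acyclic quivers are mutation equivalent if and only if they are related by reflections at sinks and sources \cite{CK}. In that case they have the same Coxeter polynomial. A connected acyclic quiver is \emph{wild} if it is neither Dynkin nor extended Dynkin.

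Let $\rep Q$ be the category of finite-dimensional representations of $Q$ over $\overline{\mathbb Q}$. It is hereditary, and the Euler form computes $\dim\Hom-\dim\Ext^1$ on dimension vectors. We write $P_i$ and $I_i$ for the indecomposable projectives and injectives, and $\tau$ for the Auslander--Reiten translation. On dimension vectors of non-projective indecomposables, $\tau$ acts as $\Phi$. An indecomposable is \emph{regular} if it is neither preprojective nor preinjective. It is \emph{exceptional} if it has no self-extensions, and then its endomorphisms are scalars. For exceptional $Z$ put
\[
Z^\perp=\{X:\Hom(Z,X)=0=\Ext^1(Z,X)\}.
\]
This is a \emph{wide} subcategory: it is closed under kernels, cokernels and extensions.

\begin{theorem}[\cite{GL,Sc,BMRRT,BMR,CB}]\label{th:perp}
Let $Q$ be acyclic with $n$ vertices.
\begin{itemize}
\item[(a)] If $Z$ is exceptional, then $Z^\perp\simeq\rep Q_Z$ for an acyclic quiver $Q_Z$ with $n-1$ vertices. One has $Q_{P_i}=Q\setminus i$.
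\item[(b)] A quiver with $n-1$ vertices embeds into $Q$ if and only if it is mutation equivalent to some $Q_Z$. If $Z$ is not projective, then $Q_{\tau Z}\sim Q_Z$. If $Z$ is not regular, then $Q_Z\sim Q\setminus i$ for some $i$.
\item[(c)] If $Z$ and $Y\in Z^\perp$ are exceptional, then the wide subcategory $\W$ which they generate is equivalent to the representations of an acyclic quiver with two vertices. Every exceptional $U\in\W$ generates $\W$ together with an exceptional object of $U^\perp$.
\end{itemize}
\end{theorem}

For (b), recall that the quivers mutation equivalent to $Q$ are the quivers of the cluster-tilting objects. Deleting the vertex of a summand $Z$ leaves the quiver of a cluster-tilting object for $Z^\perp$ \cite[Section~2]{BMR}. The last two assertions in (b) hold because $\tau$ is an autoequivalence of the cluster category.

A regular indecomposable $X$ is \emph{quasi-simple} if the almost split sequence ending in $X$ has an indecomposable middle term.

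\begin{theorem}\label{th:wild}
Let $Q$ be connected and wild.
\begin{itemize}
\item[(a)] \emph{(\cite{R1,St}; see also \cite{Ke}.)} Let $Z$ be regular and exceptional, of quasi-length $\ell$. Then $Z$ has a filtration with factors $X,\tau X,\dots,\tau^{\ell-1}X$, where $X$ is quasi-simple and exceptional. The quiver $Q_Z$ is the disjoint union of a connected wild quiver and a quiver of type $A_{\ell-1}$, which is empty if $\ell=1$.
\item[(b)] \emph{(\cite{R2}.)} The spectral radius $\rho$ of $\Phi$ is greater than $1$ and is an eigenvalue of algebraic multiplicity one.
\end{itemize}
\end{theorem}

\section{Main Results}\label{sec:main}

For an acyclic quiver $R$, let $\kappa(R)$ be the largest of the number $6$ and the numbers $c_2(R')+7c_1(R')+8$, where $R'$ runs over the components of $R$.

\begin{theorem}\label{th:list}
For every quiver $R$ there is a finite set $\LL(R)$ of acyclic quivers with the following property. An acyclic quiver $Q$ satisfies $R\preceq Q$ if and only if some full subquiver of $Q$ is a subdivision of a member of $\LL(R)$.

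If $R$ is acyclic, the members of $\LL(R)$ can be chosen to have at most $|R|$ components, each with branching number at most $\kappa(R)$.
\end{theorem}

\begin{theorem}\label{th:alg}
There is an algorithm which, given acyclic quivers $R$ and $Q$, decides whether $R\preceq Q$.
\end{theorem}

Taking $R=K_k$ settles the acyclic case of the question in \cite[Remark~4.1.13]{FWZ}.

\begin{corollary}
Given an acyclic quiver $Q$ and an integer $k\ge0$, one can decide whether some quiver mutation equivalent to $Q$ has two vertices joined by exactly $k$ arrows.
\end{corollary}

Both theorems come from an analysis of minimal hosts. The first step is to shrink a minimal host while keeping it minimal.

\begin{proposition}\label{pr:descent}
Let $Q$ be a connected minimal host of $R$ with $|Q|>|R|$. Let $Z$ have the smallest dimension among the exceptional representations with $R\preceq Q_Z$. Then $Z$ is regular, and $Q_Z$ is a minimal host of $R$.
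\end{proposition}

\noindent
Such a $Z$ exists by Theorem~\ref{th:perp}(b). Next, a step of this kind cannot lower the Coxeter traces.

\begin{proposition}\label{pr:trace}
Let $Q$ be connected and wild, let $Z$ be regular and exceptional, and let $C$ be the wild component of $Q_Z$. Then $c_k(C)\ge c_k(Q)$ for all $k\ge1$.
\end{proposition}

\noindent
Lastly, two traces control the underlying graph.

\begin{proposition}\label{pr:shape}
Let $Q$ be connected and acyclic, with $n$ vertices and $e$ arrows. Then
\[
e-n\le c_1(Q)\qquad\text{and}\qquad \beta(Q)\le c_2(Q)+7c_1(Q)+8 .
\]
\end{proposition}

We use the first two propositions in the following form.

\begin{corollary}\label{cor:hosts}
Let $R$ be acyclic, and let $Q$ be a wild component of a minimal host of $R$. Then some component $R'$ of $R$ satisfies $c_k(Q)\le c_k(R')$ for all $k\geq 1$.
\end{corollary}

\begin{proof}
We use induction on $|Q|$. By \eqref{eq:comp}, $Q$ is a minimal host of a union $R^\circ$ of components of $R$. If $|Q|=|R^\circ|$, then $Q\sim R^\circ$, so $R^\circ$ is connected and has the same traces as $Q$. Otherwise Proposition~\ref{pr:descent} gives a regular $Z$ such that $Q_Z$ is a minimal host of $R^\circ$. Apply the inductive hypothesis to the wild component of $Q_Z$, and then use Proposition~\ref{pr:trace}.
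\end{proof}

\begin{remark}\label{rem:trees}
For $R=K_2$ one can take $\LL(R)$ to consist of $K_2$ and the orientations of $D_4^{(1)}$, $D_5^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$. The minimal hosts are the extended Dynkin quivers, which belong to Seven's list.

For a tree $R$, the list cannot in general be reduced to $R$ itself, even if only trees are allowed as hosts. The quiver $E_6^{(1)}$ has tubes of ranks $2,3,3$. The perpendicular category of a simple regular representation in a tube of rank $3$ has tubes of ranks $2,2,3$, and so has type $D_5^{(1)}$ \cite{GL}. Hence $D_5^{(1)}\preceq E_6^{(1)}$. But $D_5^{(1)}$ has four leaves, whereas a contraction of $E_6^{(1)}$ has at most three. Thus the answer to \cite[Problem~4.1.12]{FWZ} is negative. When only trees are considered, the existence of a finite list also follows from Kruskal's theorem.
\end{remark}

\section{Reducing a minimal host: Proof of Proposition~\ref{pr:descent}}\label{sec:descent}

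Fix an exceptional $Z$. We first recall Bongartz's construction. For a representation $X$, let $X_Z\subset X$ be the sum of the images of all maps $Z\to X$, and put $\overline X=X/X_Z$. Since $X_Z$ is a quotient of a power of $Z$ and the category is hereditary, $\Ext^1(Z,X_Z)=0$. Hence $\Hom(Z,\overline X)=0$. The universal extension
\begin{equation}\label{eq:univ}
0\to\overline X\to\widetilde X\to Z^{a}\to0,\qquad a=\dim\Ext^1(Z,\overline X),
\end{equation}
then has $\widetilde X\in Z^\perp$. If a wide subcategory contains $X$ and $Z$, it also contains $X_Z$, $\overline X$ and $\widetilde X$.

\begin{lemma}\label{lem:exchange}
Let $v$ be a vertex of $Q_Z$. Then at least one of the following holds:
\begin{align}
&Q_Z\setminus v\preceq Q_U\ \text{ for an exceptional $U$ with $\dim U<\dim Z$;}\label{eq:smaller}\\
&Q_Z\setminus v\preceq Q\setminus i\ \text{ for a vertex $i$ of $Q$.}\label{eq:delete}
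\end{align}
\end{lemma}

\begin{proof}
Let $Y$ be the indecomposable projective object of $Z^\perp$ at $v$. Let $\W$ be the wide subcategory generated by $Y$ and $Z$. The objects perpendicular to all of $\W$ form the category $Y^\perp\cap Z^\perp\simeq\rep(Q_Z\setminus v)$.

Let $U\in\W$ be exceptional. By Theorem~\ref{th:perp}(c), the same category is the perpendicular category of an exceptional object inside $U^\perp$. So Theorem~\ref{th:perp}(b) gives
\begin{equation}\label{eq:any}
Q_Z\setminus v\preceq Q_U\quad\text{for every exceptional }U\in\W .
\end{equation}

\credit{Case 1}\emph{$Z$ is not simple in $\W$.} Take for $U$ a simple object of $\W$ contained in $Z$. It is exceptional, and \eqref{eq:any} gives \eqref{eq:smaller}.

\credit{Case 2}\emph{$Z$ is simple in $\W$.} Let $P$ be the projective cover in $\W$ of the other simple object. Then
\begin{equation}\label{eq:PZ}
\Hom(P,Z)=0=\Ext^1(P,Z).
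\end{equation}
We claim that $P$ is projective in $\rep Q$. Then $P=P_i$ for some $i$, and \eqref{eq:any} gives \eqref{eq:delete}.

First let $X\in Z^\perp$. The category $\W\cap Z^\perp$ has rank one and contains $Y$, so $\widetilde P$ is a power of $Y$. Hence $\Ext^1(\widetilde P,X)=0$, and by heredity $\Ext^1(\overline P,X)=0$. As $Z$ is simple in $\W$, the representation $P_Z$ is a power of $Z$, so $\Ext^1(P_Z,X)=0$. Therefore $\Ext^1(P,X)=0$.

Now let $X$ be arbitrary. By \eqref{eq:PZ} and heredity, $\Ext^1(P,X_Z)=0$. By \eqref{eq:PZ} and \eqref{eq:univ}, $\Ext^1(P,\overline X)$ injects into $\Ext^1(P,\widetilde X)$, which we have just shown to vanish. So $\Ext^1(P,X)=0$, as claimed.
\end{proof}

We can now prove the proposition. If $Z$ were not regular, we would have $R\preceq Q_Z\sim Q\setminus i$ for some $i$, contrary to the minimality of $Q$. Suppose that $R\preceq Q_Z\setminus v$ for some $v$. Then \eqref{eq:smaller} contradicts the choice of $Z$, and \eqref{eq:delete} contradicts the minimality of $Q$. So $Q_Z$ is a minimal host. \qed

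\section{Monotonicity of Coxeter traces: Proof of Proposition~\ref{pr:trace}}

\begin{lemma}\label{lem:ratio}
Let $Z$ be exceptional with dimension vector $z$. Then
\[
\frac{\chi_{Q_Z}(t)}{\chi_Q(t)}=\sum_{k\ge0}\langle\Phi^kz,z\rangle\,t^k .
\]
\end{lemma}

\begin{proof}
Consider the bilinear form
\[
B_t(x,y)=\langle x,y\rangle+t\langle y,x\rangle=\langle(I-t\Phi^{-1})x,y\rangle .
\]
Take $z$ together with the dimension vectors of the simple objects of $Z^\perp$. The Gram matrix of the Euler form on these vectors is block triangular with determinant $1$, so they form a basis of $\mathbb Z^n$. In this basis the coordinate along $z$ is the functional $\langle z,\cdot\rangle$. The matrix of $B_t$ has determinant $\chi_Q$, and its principal minor omitting $z$ is $\chi_{Q_Z}$.

By Cramer's rule, the ratio of the two is $\langle z,w\rangle$, where $w$ is defined by $B_t(w,\cdot)=\langle z,\cdot\rangle$. This vector is $w=\sum_{k\ge0}t^k\Phi^{-k}z$, and $\langle z,\Phi^{-k}z\rangle=\langle\Phi^kz,z\rangle$.
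\end{proof}

In the rest of this section $Q$ is connected and wild.

\begin{lemma}\label{lem:vanish}
If $X$ is quasi-simple and exceptional, then $\Hom(\tau^kX,X)=0$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Suppose that $f:\tau^kX\to X$ is non-zero, with $k\ge1$ as small as possible.

The functor $\tau$ is left exact and $\tau^{-1}$ is right exact. If $f$ were injective, all $\tau^{jk}X$ with $j\geq0$ would be subrepresentations of $X$. If $f$ were surjective, all $\tau^{-jk}X$ would be quotients of $X$. In either case the dimension vector $x$ of $X$ would have a finite $\Phi$-orbit. The sum of this orbit would be a non-zero non-negative vector in the kernel of $E+E^T$, and such a vector exists only for extended Dynkin quivers. So the image $J$ of $f$ has smaller dimension than both $X$ and $\tau^kX$.

We now use the argument of Happel and Ringel \cite{HR}. By heredity, the extension $0\to J\to X\to X/J\to0$ is the pushout of an extension $0\to\tau^kX\to V\to X/J\to0$. The pushout square yields an exact sequence
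\[
0\to\tau^kX\to J\oplus V\to X\to0 .
\]
It does not split, since $J$ has no summand isomorphic to $X$ or $\tau^kX$. The Auslander--Reiten formula identifies $\Ext^1(X,\tau^kX)$ with the dual of $\Hom(\tau^{k-1}X,X)$. So $k=1$ by minimality, and this space is one-dimensional. The sequence is therefore almost split. Its middle term is decomposable, which is impossible for quasi-simple $X$.
\end{proof}

Let $Z$, $X$ and $\ell$ be as in Theorem~\ref{th:wild}(a), and let $z$ and $x$ be the dimension vectors of $Z$ and $X$. Put
\[
u(t)=1+t+\dots+t^{\ell-1},\qquad a(t)=\sum_{k\ge1}a_kt^k,\qquad a_k=\dim\Ext^1(\tau^kX,X).
\]
Then $z=u(\Phi)x$. Also $u$ is the Coxeter polynomial of $A_{\ell-1}$, so $\chi_{Q_Z}=u\,\chi_C$.

By Lemma~\ref{lem:vanish}, $\langle\Phi^kx,x\rangle=-a_k$ for $k\ge1$. Since $\langle\Phi^{-k}x,x\rangle=-\langle\Phi^{k-1}x,x\rangle$, we obtain
\[
\sum_{k\in\mathbb Z}\langle\Phi^kx,x\rangle t^k=1-t^{-1}-a(t)+t^{-1}a(t^{-1}).
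\]
Multiplying by $u(t)u(t^{-1})$ gives
\begin{equation}\label{eq:series}
\sum_{k\in\mathbb Z}\langle\Phi^kz,z\rangle t^k
=u(t)\Bigl(1-t^{-\ell}-u(t^{-1})a(t)+t^{-1}u(t^{-1})a(t^{-1})\Bigr).
\end{equation}
The constant term on the right is
\[
1-\sum_{k=1}^{\ell-1}(\ell-k)a_k+\sum_{k=1}^{\ell-1}(\ell-k-1)a_k=1-(a_1+\dots+a_{\ell-1}).
\]
On the left it is $\langle z,z\rangle=1$. So $a_k=0$ for $k<\ell$, and $b(t)=u(t^{-1})a(t)$ is a power series with non-negative coefficients and no constant term.

It also follows that the second and fourth terms in the bracket contribute only negative powers of $t$ to \eqref{eq:series}. The part of \eqref{eq:series} in non-negative degrees is thus $u(t)(1-b(t))$. By Lemma~\ref{lem:ratio},
\[
\chi_C(t)/\chi_Q(t)=1-b(t).
\]
The series $-\log(1-b(t))$ has non-negative coefficients, and the proposition follows from \eqref{eq:log}. \qed

\section{Two traces bound the branching: Proof of Proposition~\ref{pr:shape}}\label{sec:shape}

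Write $a^-$ and $a^+$ for the source and target of an arrow $a$. Let $N=(I-A)^{-1}$, so that $N_{ij}$ counts the directed paths from $i$ to $j$, and $\Phi=NA^T-N$. A \emph{bypass} is a pair $(a,p)$, where $a$ is an arrow and $p\ne a$ is a directed path from $a^-$ to $a^+$. Let $|p|$ denote the length of $p$, and let $D$ be the number of bypasses.

We have $\tr N=n$ and $\tr(NA^T)=e+D$. This gives Happel's formula \cite{Ha}
\begin{equation}\label{eq:c1}
c_1(Q)=e+D-n,
\end{equation}
and with it the first inequality. Next, $(N^2)_{ij}$ is the sum of $|p|+1$ over the directed paths $p$ from $i$ to $j$. Expanding $\Phi^2$, we find
\begin{equation}\label{eq:c2}
c_2(Q)=n-4e-2\sum_{(a,p)}(|p|+1)+\sum_{a,b}N_{a^-b^+}N_{b^-a^+}.
\end{equation}
The first sum is over bypasses and the second over ordered pairs of arrows. We bound the second sum from below in three parts.

\credit{Case 1}\emph{$a=b$.} Each term is at least $1$, so these pairs contribute at least $e$.

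\credit{Case 2}\emph{$a\ne b$ have a common endpoint.} Each term is again at least $1$. If the arrows share a source or a target, the two paths can be taken to be $a$ and $b$. If they are consecutive, take their composite and a trivial path.

The sum $\sum_vd_v(d_v-1)$ counts every such pair once, except that it counts pairs of parallel arrows twice. An ordered pair of distinct parallel arrows is a bypass. So these pairs contribute at least $\sum_vd_v(d_v-1)-D$.

\credit{Case 3}\emph{$a$ and $b$ have no common endpoint.} The terms of $(a,b)$ and $(b,a)$ are equal. Their value is at least $N_{a^-b^-}N_{b^+a^+}$, which is the number of bypasses $(a,p)$ with $b$ on $p$. It is likewise at least the number of bypasses $(b,p)$ with $a$ on $p$. As $Q$ is acyclic, one of these two numbers is zero, so the value is at least their sum.

For a bypass $(a,p)$, at least $|p|-2$ arrows of $p$ have no endpoint in common with $a$. So these pairs contribute at least $2\sum_{(a,p)}(|p|-2)$.

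\smallskip
We have $\sum_vd_v(d_v-1)=\beta(Q)+4e-2n$. Substituting the three bounds into \eqref{eq:c2} gives
\[
c_2(Q)\ge\beta(Q)+e-n-7D .
\]
Since $Q$ is connected, $e-n\ge-1$, and then $D\le c_1(Q)+1$ by \eqref{eq:c1}. The second inequality follows. \qed

\section{Proof of Theorem~\ref{th:list}}\label{sec:list}

\begin{lemma}\label{lem:subdiv}
If $Q$ is a subdivision of an acyclic quiver $H$, then $Q$ is acyclic and $H\preceq Q$.
\end{lemma}

\begin{proof}
An oriented cycle in $Q$ runs through whole chains. It traverses each of them in the direction of the arrow which the chain replaces, and so gives an oriented cycle in $H$. Hence $Q$ is acyclic.

If $Q\ne H$, some arrow $a:i\to j$ can be contracted so that the result $Q/a$ is still a subdivision of $H$. By induction it suffices to prove $Q/a\preceq Q$. As $Q/a$ is acyclic, $a$ is the only directed path from $i$ to $j$.

Let $Z$ be the cokernel of the inclusion $P_j\to P_i$ defined by $a$. For any representation $X$, the spaces $\Hom(Z,X)$ and $\Ext^1(Z,X)$ are the kernel and cokernel of $X_a:X_i\to X_j$. Since $\dim Z_i=1$ and $Z_j=0$, the representation $Z$ is exceptional. Moreover $Z^\perp$ consists of the $X$ for which $X_a$ is bijective. So $Q_Z=Q/a$, and Theorem~\ref{th:perp}(b) applies.
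\end{proof}

If $R$ has no host, take $\LL(R)=\emptyset$. Otherwise we may assume that $R$ is acyclic. Put $\kappa=\kappa(R)$.

By \eqref{eq:comp}, a minimal host of $R$ has at most $|R|$ components. Each component has branching number at most $\kappa$. For wild components this follows from Corollary~\ref{cor:hosts} and Proposition~\ref{pr:shape}, while Dynkin and extended Dynkin quivers have $\beta\le6$.

Consider one component. For $d\ge3$ we have $(d-1)(d-2)\ge2(d-2)$. Therefore
\[
\sum_{d_v\ge3}(d_v-2)\le\kappa/2 .
\]
Since $\sum_v(d_v-2)=2(e-n)\ge-2$, there are at most $2+\kappa/2$ vertices of degree $1$. So the vertices of degree other than $2$ are bounded in number and in degree.

Call these vertices \emph{nodes}. If a component is a cycle, choose one of its vertices as a node. The arrows of a minimal host are then partitioned into chains, whose ends are nodes and whose inner vertices are not. The nodes and the chains form a graph, possibly with loops and multiple edges, which we call the \emph{skeleton}. By the bounds above, only finitely many skeletons occur.

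Fix a skeleton and a direction on each of its edges. A quiver with this skeleton is described by a tuple of non-empty words in two letters, one word for each chain, which record the orientations of its arrows. Order the tuples by requiring each word to be a subsequence of the corresponding word. By Higman's lemma \cite{Hi}, this is a well-quasi-order. Hence the tuples of minimal hosts have finitely many minimal elements, and each of these tuples lies above a minimal one. Let $\LL(R)$ consist of the quivers of the minimal elements, for all the skeletons.

If the tuple of $Q$ lies above the tuple of $H$, then $Q$ is a subdivision of $H$. Indeed, cut each word of $Q$ into consecutive blocks, each containing one letter of the chosen subsequence. So every minimal host is a subdivision of a member of $\LL(R)$, and every host has a minimal host as a full subquiver.

Conversely, suppose that a full subquiver $Q'$ of $Q$ is a subdivision of $H\in\LL(R)$. Then $R\preceq H\preceq Q'\preceq Q$ by Lemma~\ref{lem:subdiv}. \qed

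\section{Proof of Theorem~\ref{th:alg}}\label{sec:alg}

A wild quiver with at least three vertices has infinitely many regular exceptional representations. The task is to bound the dimension of the one in Proposition~\ref{pr:descent}.

\subsection{A bound for regular dimension vectors}

Here $Q$ is connected and wild, and $\rho$ is as in Theorem~\ref{th:wild}(b). The matrix $\Phi^{-1}$ is conjugate to $\Phi^T$. So $\rho^{-1}$ is also a simple eigenvalue, and all eigenvalues have modulus between $\rho^{-1}$ and $\rho$.

We use the Perron--Frobenius theorem for cones \cite{Va}: if a linear map preserves a closed pointed convex cone with non-empty interior, then its spectral radius is an eigenvalue with an eigenvector in the cone. Its use for Coxeter transformations goes back to \cite{PT}.

\begin{lemma}\label{lem:eigen}
If $\Phi y=\theta y$ with $\theta>0$ and $0\ne y\ge0$, then $\theta\in\{\rho,\rho^{-1}\}$.
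\end{lemma}

\begin{proof}
The equation $\Phi y=\theta y$ is equivalent to $M_\theta y=y$, where
\[
M_\theta=(\theta A+A^T)/(1+\theta).
\]
This matrix is non-negative and irreducible, so $y$ is strictly positive.

The dimension vectors of the representations $\tau^jI_i$, $j\ge0$, are non-negative and span $\mathbb R^n$. They generate a closed cone preserved by $\Phi$, so $\rho$ has a non-negative eigenvector $w$. Put $M=M_\rho$. Then $w$ is strictly positive, $Mw=w$, and $M^Tu=u$ for some strictly positive $u$.

The weights $\pi_{ij}=u_iM_{ij}w_j$ have $i$-th row sum and $i$-th column sum both equal to $u_iw_i$. Put $r_i=y_i/w_i$. Then $\sum\pi_{ij}\log(r_j/r_i)=0$, and the inequality $\xi\ge1+\log\xi$ gives, as in \cite{FK},
\begin{equation}\label{eq:FK}
\sum_iu_iw_i\frac{(My)_i}{y_i}=\sum_{i,j}\pi_{ij}\frac{r_j}{r_i}\ \ge\ \sum_iu_iw_i .
\end{equation}
By irreducibility, equality holds only if $y$ is proportional to $w$. Exchanging $u$ and $w$ shows that the inequality between the outer terms also holds with $M^T$ in place of $M$.

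Suppose that $\rho^{-1}<\theta<\rho$. As $M^T=M_{1/\rho}$, we have $M_\theta=sM+(1-s)M^T$ with $0<s<1$. Now $M_\theta y=y$ forces equality in \eqref{eq:FK}. So $y$ is proportional to $w$ and $\theta=\rho$, a contradiction.
\end{proof}

For $x\ge0$, write $\|x\|$ for the sum of the coordinates of $x$.

\begin{lemma}\label{lem:K}
One can compute from $Q$ an integer $K\geq1$ with the following property. If $x\in\mathbb R^n$ satisfies $\Phi^jx\ge0$ and $\|\Phi^jx\|\ge\|x\|$ for all $|j|\le K$, then
\[
\|x\|^2\le K\max_{0\le k\le K}|\langle\Phi^kx,x\rangle| .
\]
\end{lemma}

\begin{proof}
For a given $K$ the property is a first-order sentence over the reals, so it can be tested by Tarski's algorithm. It is therefore enough to prove that some $K$ works.

If none does, normalize the counterexamples to $\|x\|=1$ and pass to a limit point $x$. It satisfies $\Phi^jx\ge0$ and $\|\Phi^jx\|\ge1$ for all $j\in\mathbb Z$, and $\langle\Phi^kx,x\rangle=0$ for all $k\ge0$. Since $\langle\Phi^{-k}x,x\rangle=-\langle\Phi^{k-1}x,x\rangle$, the Euler form vanishes identically on the span $V$ of the orbit of $x$.

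The orbit generates a closed pointed cone with non-empty interior in $V$. This cone is preserved by $\Phi$ and by $\Phi^{-1}$. Both maps have spectral radius at least $1$ on $V$, because the orbit does not tend to zero in either direction. So $V$ contains non-negative eigenvectors $y$ and $y'$ of $\Phi$ with eigenvalues $\theta\ge1$ and $0<\theta'\le1$. By Lemma~\ref{lem:eigen}, $\theta=\rho$ and $\theta'=\rho^{-1}$.

The functional $\langle y,\cdot\rangle$ is non-zero, and is a left eigenvector of $\Phi$ with eigenvalue $\rho^{-1}$. Left and right eigenvectors of a simple eigenvalue pair non-trivially. Hence $\langle y,y'\rangle\ne0$, which contradicts the vanishing of the Euler form on $V$.
\end{proof}

\begin{lemma}\label{lem:L}
Given an acyclic $R$ and a connected wild $Q$ with $|Q|>|R|$, one can compute an integer $L$ with the following property. If $Q$ is a minimal host of $R$, then $R\preceq Q_Z$ for an exceptional $Z$ with $\dim Z\le L$.
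\end{lemma}

\begin{proof}
Suppose that $Q$ is a minimal host. Let $Z$ be as in Proposition~\ref{pr:descent}, with dimension vector $z$. Let $m$ be the largest of the number $2$ and the numbers $c_1(R')$ for the components $R'$ of $R$.

The quiver $Q_Z$ is a minimal host of $R$. By Corollary~\ref{cor:hosts}, its wild components have $c_1\le m$. By \eqref{eq:c1}, the other components have $c_1\le2$. So $Q_Z$ has at most $(m+1)(|Q|-1)$ arrows, by Proposition~\ref{pr:shape}.

Let $K$ be as in Lemma~\ref{lem:K}. Only finitely many acyclic quivers $Q'$ have $|Q|-1$ vertices and at most that many arrows. Compute the largest absolute value $M$ of a coefficient of $\chi_{Q'}/\chi_Q$ in degree at most $K$, over all these $Q'$. By Lemma~\ref{lem:ratio}, $|\langle\Phi^kz,z\rangle|\le M$ for $0\le k\le K$.

Since $Z$ is regular, $\Phi^jz$ is the dimension vector of the exceptional representation $\tau^jZ$ for every $j\in\mathbb Z$. As $Q_{\tau^jZ}\sim Q_Z$, the choice of $Z$ gives $\|\Phi^jz\|\ge\|z\|$. By Lemma~\ref{lem:K}, we may take $L=\lceil\sqrt{KM}\,\rceil$.
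\end{proof}

\subsection{The algorithm}

The quivers $Q_Z$ with $\dim Z$ below a given bound can be listed. The existence of an exceptional representation with a given dimension vector is a first-order statement over $\overline{\mathbb Q}$. If one exists, it is unique up to isomorphism and is found by search. The representation $\bigoplus_i\widetilde{P_i}$ from \eqref{eq:univ} is a projective generator of $Z^\perp$, because $\Hom(\widetilde{P_i},X)=X_i$ for $X\in Z^\perp$. The quiver $Q_Z$ is read off from its endomorphism algebra by linear algebra.

We decide whether $R\preceq Q$ by recursion on $|Q|$.
\begin{itemize}
\item If $|Q|<|R|$, the answer is no. If $|Q|=|R|$, compare $R$ with the finitely many quivers obtained from $Q$ by reflections at sinks and sources.
\item If $|Q|>|R|$ and $Q$ is disconnected, use \eqref{eq:comp} to reduce to its components.
\item If $|Q|>|R|$ and $Q$ is connected, first test $R\preceq Q\setminus i$ for all $i$. If some test succeeds, the answer is yes. Otherwise:
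\begin{itemize}
\item if $Q$ is Dynkin, the answer is no;
\item if $Q$ is extended Dynkin, test $R\preceq Q_Z$ for the regular exceptional $Z$, whose dimension vectors are all below the null root;
\item if $Q$ is wild, test $R\preceq Q_Z$ for all exceptional $Z$ with $\dim Z\le L$, where $L$ is given by Lemma~\ref{lem:L}.
\end{itemize}
In the last two cases the answer is yes exactly when some test succeeds.
\end{itemize}

Each call makes finitely many calls on smaller quivers, so the algorithm stops. A positive answer is correct, since $Q\setminus i\preceq Q$ and $Q_Z\preceq Q$. Conversely, suppose that $Q$ is a connected host with $|Q|>|R|$ and that no $Q\setminus i$ is a host. Then $Q$ is a minimal host. By Proposition~\ref{pr:descent} it has a regular representation, so it is not Dynkin. In the other two cases, Proposition~\ref{pr:descent} and Lemma~\ref{lem:L} show that one of the tests succeeds. \qed

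\begin{thebibliography}{99}

\bibitem{AHJL} K.~T.~K. Armstrong-Williams, E.~Hirst, B.~Jackson and K.-H. Lee, \emph{Mutation-acyclicity in rank four is decidable but not semialgebraic}, arXiv:2610.36179.

\bibitem{BGZ} M.~Barot, C.~Geiss and A.~Zelevinsky, \emph{Cluster algebras of finite type and positive symmetrizable matrices}, J. London Math. Soc. 73 (2006).

\bibitem{BMRRT} A.~Buan, R.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006).

\bibitem{BMR} A.~Buan, R.~Marsh and I.~Reiten, \emph{Cluster mutation via quiver representations}, Comment. Math. Helv. 83 (2008).

\bibitem{CK} P.~Caldero and B.~Keller, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem{CB} W.~Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, CMS Conf. Proc. 14 (1993).

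\bibitem{EJ} T.~Ervin and B.~Jackson, \emph{A topology on the poset of quiver mutation classes}, arXiv:2403.20245.

\bibitem{FIL} S.~Fomin, K.~Igusa and K.~Lee, \emph{Universal quivers}, arXiv:2003.01244.

\bibitem{FWZ} S.~Fomin, L.~Williams and A.~Zelevinsky, \emph{Introduction to cluster algebras. Chapters 4--5}, arXiv:1707.07190.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. 154 (2003).

\bibitem{FK} S.~Friedland and S.~Karlin, \emph{Some inequalities for the spectral radius of non-negative matrices and applications}, Duke Math. J. 42 (1975).

\bibitem{GL} W.~Geigle and H.~Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra 144 (1991).

\bibitem{Ha} D.~Happel, \emph{The trace of the Coxeter matrix and Hochschild cohomology}, Linear Algebra Appl. 258 (1997).

\bibitem{HHKU} D.~Happel, S.~Hartlieb, O.~Kerner and L.~Unger, \emph{On perpendicular categories of stones over quiver algebras}, Comment. Math. Helv. 71 (1996).

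\bibitem{HR} D.~Happel and C.~M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982).

\bibitem{Hi} G.~Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) 2 (1952).

\bibitem{Ke} O.~Kerner, \emph{Representations of wild quivers}, CMS Conf. Proc. 19 (1996).

\bibitem{KT} O.~Kerner and M.~Takane, \emph{Mono orbits, epi orbits and elementary vectors of representation infinite quivers}, Comm. Algebra 25 (1997).

\bibitem{La} J.~Lawson, \emph{Minimal mutation-infinite quivers}, arXiv:1505.01735.

\bibitem{LP} H.~Lenzing and J.~A. de la Pe\~na, \emph{Spectral analysis of finite dimensional algebras and singularities}, in: Trends in Representation Theory of Algebras and Related Topics, Eur. Math. Soc., 2008.

\bibitem{PT} J.~A. de la Pe\~na and M.~Takane, \emph{Spectral properties of Coxeter transformations and applications}, Arch. Math. 55 (1990).

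\bibitem{R1} C.~M. Ringel, \emph{Finite dimensional hereditary algebras of wild representation type}, Math. Z. 161 (1978).

\bibitem{R2} C.~M. Ringel, \emph{The spectral radius of the Coxeter transformations for a generalized Cartan matrix}, Math. Ann. 300 (1994).

\bibitem{R3} C.~M. Ringel, \emph{Exceptional objects in hereditary categories}, An. \c{S}tiin\c{t}. Univ. Ovidius Constan\c{t}a 4 (1996).

\bibitem{Sc} A.~Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc. 43 (1991).

\bibitem{Se} A.~Seven, \emph{Recognizing cluster algebras of finite type}, Electron. J. Combin. 14 (2007); arXiv:math/0406545.

\bibitem{So} D.~Soukup, \emph{Complexity of quiver mutation equivalence}, arXiv:2306.03232.

\bibitem{St} H.~Strauss, \emph{On the perpendicular category of a partial tilting module}, J. Algebra 144 (1991).

\bibitem{Va} J.~Vandergraft, \emph{Spectral properties of matrices which have invariant cones}, SIAM J. Appl. Math. 16 (1968).

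\bibitem{Wa} M.~Warkentin, \emph{Subquivers of mutation-acyclic quivers are mutation-acyclic}, arXiv:1102.3382.

\end{thebibliography}

\end{document}
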